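\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\sas}{\ensuremath{\mathrm{St\alpha S}}}
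\newcommand{\deq}{\overset{\mathcal{D}}{=}}

\begin{document}
\title{Stable point processes for arbitrary branching operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching operation multiplies a point configuration by $t$ by running a Markov branching particle system from it for time $-\log t$. Zanella and Zuyev described the stable point processes when the particles do not move, and left the general case open. We characterise the stable point processes of every measurable branching operation, assuming no subcriticality, ergodicity or moments. Each is a superposition of conditionally independent clans, directed by a strictly stable element of a cone with deterministic scaling, and each has a unique spectral representation. We disprove the conjecture that branching-stable processes are always Cox processes, and give a necessary and sufficient condition for it when the corresponding operation on random measures exists. Under a condition of $L\log L$ type the classification becomes a linear problem, which we solve for branching Brownian motion.
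\end{abstract}

\section{Introduction}

Strict stability makes sense wherever one can add and rescale. A random element $\xi$ of a cone with scaling $\odot$ is \emph{strictly $\alpha$-stable}, or \sas, if
\begin{equation}\label{eq:sas}
t^{1/\alpha}\odot\xi'+(1-t)^{1/\alpha}\odot\xi''\deq\xi,\qquad 0<t<1,
\end{equation}
for independent copies $\xi',\xi''$ of $\xi$, see \cite{DMZ08}. For integer-valued objects, Steutel and van Harn \cite{SvH79} took thinning as the scaling, and together with Vervaat \cite{HSV82} they replaced thinning by a subcritical branching process. Davydov, Molchanov and Zuyev \cite{DMZ11} proved that the thinning-stable point processes are the Cox processes driven by \sas\ random measures.

Zanella and Zuyev \cite{ZZ} found the natural limit of this development: every associative and distributive random scaling $\bullet$ of point processes comes from a Markov branching particle system. Their main theorem concerns subcritical \emph{local} branching, in which offspring stay at the position of the parent. The stable processes then have the probability generating functional (p.g.fl.)
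\begin{equation}\label{eq:zz}
G_\Phi[h]=\E\exp\{-\langle A(h),\xi\rangle\},
\end{equation}
where $\xi$ is a \sas\ random measure and $1-A$ is the generating function of the Yaglom distribution. They also treated motion with killing at a constant rate. They left the characterisation for a general operation open, and conjectured that the stable processes are always Cox processes, driven by random measures which are stable for a corresponding branching operation on measures.

The problem amounts to finding the eigenmeasures of the particle system killed at extinction (Lemma~\ref{lem:eigen}). The finite ones are multiples of quasi-stationary distributions. These are known for one type \cite{Mai18} and, under ergodicity assumptions which force a single Yaglom limit, for spatial models \cite{AH83,HY24,LRSS21}. Fixed points, which formally correspond to $\alpha=0$, have recently been classified for binary branching Brownian motion with drift \cite{CCSZ26}. The branching-stable measures of \cite{BCM18} are a different notion.

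Here we solve the problem for all branching operations. A stable process can be continued into the infinite past, and it then splits into \emph{clans} of particles whose ancestral lines meet. In Section~\ref{sec:clans} we introduce the cone of clan laws. They are mixtures of one-particle Yaglom limits, and they are scaled by a deterministic shift of time. Section~\ref{sec:main} contains the main results: Theorem~\ref{th:main} extends \eqref{eq:zz} to every operation, and Theorem~\ref{th:spec} gives a unique spectral representation. Besides clans that occur in Poisson numbers, as in \eqref{eq:zz}, there may be clans that occur in prescribed numbers. In Section~\ref{sec:cox} we show that, when the corresponding operation on measures exists, these are the exact obstruction to the conjecture. Section~\ref{sec:explicit} computes the cone for several classes of operations.

Several ideas are borrowed. Clans and backward genealogies come from the equilibrium theory of spatial branching \cite{Kal77,LMW88}, and entrance laws of critical systems on discrete spaces are studied in \cite{MNS}. Proposition~\ref{prop:extreme} is a result of that kind, and we claim no novelty for it in the settings treated there. Conditioning on the remote past is Dynkin's method \cite{Dyn78}. Condition (D) below is modelled on Liggett's condition for independent particle systems \cite{Lig78}, and the polar decomposition follows \cite{DMZ08,DMZ11}.

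\section{Preliminaries}

\subsection{Point processes refresher}

Let $\sX$ be a locally compact second countable Hausdorff space, and let $B_1\subset B_2\subset\dots$ be compact sets whose interiors cover $\sX$. A \emph{configuration} is a finite or countable sum of Dirac measures. The locally finite configurations form the space $\sN$, and $\sN_*=\sN\setminus\{0\}$. A point process is a random element of $\sN$. Let $\sU$ be the set of Borel functions $f:\sX\to[0,1]$, and $\sU_c$ the set of those vanishing outside a compact set. We write $\langle f,\mu\rangle=\int f\,d\mu$, $G_\Phi[h]=\E\prod_{x\in\Phi}h(x)$ and $L_\zeta[f]=\E e^{-\langle f,\zeta\rangle}$. Points are always counted with multiplicity.

Given $f\in\sU$, \emph{mark} each point $x$ of a configuration $\phi$ independently with probability $f(x)$. If $N$ is the number of marked points, put
\[
u(f,\phi)=\P\{N\ge1\}=1-\prod_{x\in\phi}(1-f(x)),\qquad r(f,\phi)=\P\{N\ge2\}.
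\]

\begin{lemma}\label{lem:marks}
Write $u=u(f,\phi)$ and $r=r(f,\phi)$. Then
\begin{enumerate}\itemsep0pt
\item[(a)] $z(1-z)r\le u(zf,\phi)-zu\le r$ for $0\le z\le1$;
\item[(b)] $0\le\min(\langle f,\phi\rangle-u,\,1)\le4r$;
\item[(c)] $(u/2-\sup f)_+^2\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows from $u(zf,\phi)=\E[1-(1-z)^N]$.

(b) Let $S=\langle f,\phi\rangle=\E N\ge u$. We may assume $r\le1/2$, so that $S<\infty$. Inspecting the points in order and conditioning on the position of the second mark gives $S-u=\E(N-1)_+\le r(1+S)$. Hence $S\le3$ and $S-u\le4r$.

(c) Suppose $u/2>\sup f$. Enumerate $\phi$ and take the shortest initial segment $\phi'$ with $u(f,\phi')>u/2-\sup f$. Then $u(f,\phi')\le u/2$, so $u(f,\phi-\phi')\ge u/2$. Finally, $r\ge u(f,\phi')u(f,\phi-\phi')$.
\end{proof}

For a measure $Q$ on non-empty configurations put $Q[f]=\int u(f,\phi)\,Q(d\phi)$. We call $Q$ a \emph{KLM measure} if it is carried by $\sN_*$ and $Q[\one_{B_j}]<\infty$ for all $j$. By dominated convergence and the bound $u(\epsilon\one_B,\phi)\ge\epsilon u(\one_B,\phi)$, this is equivalent to
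\begin{equation}\label{eq:locfin}
\lim_{\epsilon\downarrow0}Q[\epsilon\one_{B_j}]=0\quad\text{for all }j.
\end{equation}
The KLM measures form a standard Borel space, whose $\sigma$-algebra is generated by $Q[f]$, $f\in\sU_c$. We use the following facts, see \cite[Ch.~10--11]{DVJ} and \cite[Ch.~3--4]{Kal17}.
\begin{enumerate}\itemsep0pt
\item[(F1)] The formula $G_\Phi[1-f]=e^{-Q[f]}$ is a bijection between KLM measures and laws of infinitely divisible point processes. This class of laws is closed under weak convergence.
\item[(F2)] Let $\xi$ be an infinitely divisible random measure on a standard Borel space, a.s.\ finite on each of the sets $C_j$ which increase to the whole space. Then $\xi\deq\kappa+\sum_k\mu_k$, where $\kappa$ is deterministic and $\{\mu_k\}$ is a Poisson process of non-zero measures whose intensity $\Lambda$ satisfies $\int\min(1,\mu(C_j))\Lambda(d\mu)<\infty$. The pair $(\kappa,\Lambda)$ is unique.
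\item[(F3)] The Cox process $\Pi_\zeta$ driven by a random measure $\zeta$ has $G_{\Pi_\zeta}[1-f]=L_\zeta[f]$, and its law determines that of $\zeta$. A weak limit of Cox processes is a Cox process.
\end{enumerate}

\subsection{Branching operations}

A \emph{branching operation} is given by point processes $\Psi^x_t$, $x\in\sX$, $t\ge0$, with $\Psi_0^x=\delta_x$, for which the operators
\[
V_tf(x)=\E u(f,\Psi_t^x),\qquad f\in\sU,
\]
satisfy $V_{s+t}=V_sV_t$. Our only standing assumption is that $V_tf(x)$ is jointly measurable in $(t,x)$. It follows from the continuity assumption of \cite[Sec.~4.3]{ZZ}, which makes $V_tf(x)$ right-continuous in $t$ for continuous $f\in\sU_c$.

Let $\Psi^\phi_t$ be the superposition of independent copies of $\Psi_t^x$, $x\in\phi$. It need not be locally finite. We set $e^{-t}\bullet\Phi=\Psi_t^\Phi$, so that $G_{e^{-t}\bullet\Phi}[1-f]=G_\Phi[1-V_tf]$. For $\alpha>0$, a point process is \emph{$\alpha$-stable} if it satisfies \eqref{eq:sas} with $\bullet$ in place of $\odot$. The next lemma is a version of an equivalence in \cite[Sec.~4.3]{ZZ}.

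\begin{lemma}\label{lem:eigen}
A point process $\Phi$ is $\alpha$-stable if and only if $G_\Phi[1-f]=e^{-Q[f]}$ for a KLM measure $Q$ with
\begin{equation}\label{eq:eigen}
Q[V_tf]=e^{-\alpha t}Q[f],\qquad t\ge0,\ f\in\sU.
\end{equation}
\end{lemma}
\begin{proof}
Sufficiency is immediate. If $\Phi$ is stable, then $g(a)=-\log G_{a^{1/\alpha}\bullet\Phi}[1-f]$ satisfies $g(a)=g(ta)+g((1-t)a)$ for $0<a\le1$. An additive function with values in $[0,\infty]$ is monotone, so $g(a)=ag(1)$. The case $a=1/n$ gives infinite divisibility, and (F1) applies.
\end{proof}

\subsection{Entrance laws}

Take KLM measures $K_s$, indexed by a lattice $s_0+\Z$, such that $K_{s+1}[f]=K_s[V_1f]$. Run the particle system between lattice times and discard the empty outcome. This gives measures $K_s$, $s\in\R$, on non-empty configurations, with
\[
K_{s+t}[f]=K_s[V_tf],\qquad s\in\R,\ t\ge0,\ f\in\sU.
\]
We call $K=(K_s)$ an \emph{entrance law}, and identify entrance laws with the same functionals $K_s[\cdot]$. A time $s$ is \emph{regular} if $K_s$ is a KLM measure. Any lattice of regular times generates $K$. When one such lattice is fixed in an argument, we move the origin of time so that it is $\Z$.

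We write $K'\le K$ if $K'_s\le K_s$ at all regular times of $K$; it suffices to check this on one regular lattice. The \emph{mass} of $K$ is $\sup_sK_s[1]$. Shift and scaling are defined by
\[
(\theta_tK)_s=K_{s+t},\qquad e^{-t}\odot K=\theta_tK,\qquad t\in\R.
\]

The \emph{branching chain} is the Markov chain on $\sN$ which jumps from $\phi$ to $\Psi_1^\phi$. Outcomes outside $\sN$ are sent to a cemetery, which will never be visited. Let $W$ be the set of non-zero sequences $w\in\sN^\Z$ in which $w_m=0$ implies $w_{m+1}=0$. Put $\sF_n=\sigma(w_m,\,m\le n)$ and $\sT=\bigcap_n\sF_n$.

If $\Z$ is regular for $K$, there is a unique \emph{path measure} $\hat K$ on $W$ under which, on each set $\{w_n\ne0\}$, the sequence $(w_m)_{m\ge n}$ is the branching chain with initial measure $K_n$. Indeed, restricted to an event $\{w_m(B_j)>0\}$ these prescriptions are finite and consistent as $n\to-\infty$, so Kolmogorov's theorem applies, and such events cover $W$. The measure $\hat K$ is $\sigma$-finite on each $\sF_n$, and $\hat K(W)$ is the mass of $K$. Given $s\in\R$ and $f\in\sU$, we write throughout
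\begin{equation}\label{eq:un}
u_n(w)=u(V_{s+n}f,w_{-n}),\qquad n\ge-s,
\end{equation}
so that $\int u_n\,d\hat K=K_s[f]$.

\begin{lemma}\label{lem:tail}
(a) The path measures of the entrance laws $K'\le K$ are exactly the measures $h\hat K$ with $h:W\to[0,1]$ measurable for $\sT$.

(b) If $K_s[f]<\infty$, the $u_n$ converge in $L^2(\hat K)$ to their common orthogonal projection $\bar u$ on $L^2(W,\sT,\hat K)$.
\end{lemma}
\begin{proof}
(a) If $K'\le K$ then $\hat K'\le\hat K$. Both measures have the same conditional law given $\sF_n$, so the density has an $\sF_n$-measurable version for every $n$. The upper limit of these versions as $n\to-\infty$ is $\sT$-measurable. Conversely, a $\sT$-measurable density does not change the conditional laws.

(b) By the Markov property, $u_{n+1}$ is the projection of $u_n$ on $L^2(\sF_{-n-1})$. Projections on decreasing closed subspaces converge strongly to the projection on their intersection, here $L^2(\sT)$.
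\end{proof}

We also need Dynkin's decomposition theorem \cite{Dyn78}.
\begin{enumerate}
\item[(F4)] For a Markov chain indexed by $\Z$ on a standard Borel space, the regular conditional distribution given the tail $\sigma$-algebra at $-\infty$ is a.s.\ the law of a Markov chain with the same transition kernel and a trivial tail at $-\infty$.
\end{enumerate}

\section{Clan laws}\label{sec:clans}

\subsection{Definition and basic properties}

\begin{definition}
An entrance law $K$ has the \emph{single ancestor property} if, for every regular $s$ and every $f\in\sU_c$,
\begin{equation}\label{eq:SA}\tag{SA}
\lim_{t\to\infty}\int r(V_tf,\phi)\,K_{s-t}(d\phi)=0.
\end{equation}
\end{definition}

The integral is the measure of the event that the marked points at time $s$ have at least two ancestors at time $s-t$, so it is non-increasing in $t$. The ratio $V_nf(x)/V_n\one_B(x)$ in the next result describes the progeny of one particle conditioned to be present in $B$. Thus entrance laws with \eqref{eq:SA} are mixtures of Yaglom limits, with a starting point that may vary with time.

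\begin{proposition}\label{prop:yaglom}
Let $K$ satisfy \eqref{eq:SA}, let $\Z$ be regular, and let $B$ be compact with $K_0[\one_B]>0$. There is a random sequence $(x_n)$ in $\sX$ such that, for each $f\in\sU$ vanishing outside $B$, the following limit exists a.s.\ and
\[
K_0[f]=K_0[\one_B]\;\E\lim_{n\to\infty}\frac{V_nf(x_n)}{V_n\one_B(x_n)}.
\]
\end{proposition}
\begin{proof}
Put $g_n=V_n\one_B$. Sample $\phi$ from $K_{-n}$, keep its $g_n$-marked points, discard the empty outcome and divide by the total mass $K_0[\one_B]$. This defines the law of a configuration $Z_n$. The law of $Z_n$ is obtained from that of $Z_{n+1}$ by replacing each point $x$, independently, by the $g_n$-marked points of $\Psi_1^x$ conditioned to be non-empty. Kolmogorov's theorem realises all the $Z_n$ as one such chain. Then $u(V_nf/g_n,Z_n)$ is a bounded reverse martingale with mean $K_0[f]/K_0[\one_B]$. The size of $Z_n$ is non-increasing in $n$, so by \eqref{eq:SA} we eventually have $Z_n=\delta_{x_n}$.
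\end{proof}

\begin{definition}
An entrance law is \emph{purely infinite} if it dominates no entrance law of finite positive mass. It is a \emph{unit} if it has mass one and dominates only its own multiples. A \emph{clan law} is an entrance law which satisfies \eqref{eq:SA} and has the form
\begin{equation}\label{eq:dec}
K=K^\infty+\sum_iy^i,
\end{equation}
with $K^\infty$ purely infinite and at most countably many units $y^i$, repetitions being allowed. Its \emph{$A$-functional} is
\begin{equation}\label{eq:A}
A_K[f]=K_0^\infty[f]-\sum_i\log\bigl(1-y^i_0[f]\bigr),\qquad f\in\sU.
\end{equation}
We denote by $\KK$ the set of clan laws for which Lebesgue-almost every time is regular.
\end{definition}

By Lemma~\ref{lem:tail}, $K$ is purely infinite if and only if $\hat K$ takes no values on $\sT$ other than $0$ and $\infty$, and then $\bar u=0$. It is a unit if and only if $\hat K$ is a probability measure trivial on $\sT$, and then $\bar u=K_s[f]$. Note also that
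\begin{equation}\label{eq:Aprop}
A_K[f]\ge K_0[f],\qquad A_{\theta_tK}[f]=A_K[V_tf]\quad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:cone}
\begin{enumerate}\itemsep0pt
\item[(a)] If \eqref{eq:SA} holds for all $s$ in one regular lattice, it holds for all regular $s$.
\item[(b)] An entrance law with \eqref{eq:SA} is a clan law if and only if $\hat K(H)\in\Z_+\cup\{\infty\}$ for every $H\in\sT$.
\item[(c)] If $K$ is a clan law and $K_0[f]<\infty$, then
\[
A_K[f]=K_0[f]+\sum_{k\ge2}\frac1k\lim_{t\to\infty}\int u(V_tf,\phi)^k\,K_{-t}(d\phi).
\]
In particular, $A_K$ does not depend on the decomposition \eqref{eq:dec}.
\item[(d)] A countable sum of elements of $\KK$ for which almost every time is regular belongs to $\KK$, and the $A$-functionals add up. If $K',K\in\KK$ and $K'\le K$, then $K-K'\in\KK$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s$ be regular, $f\in\sU_c$, $m\le s$ a lattice point and $g=V_{s-m}f$. Split the $g$-marked points at time $m$ into those inside and outside $B_j$. This gives
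\[
\int r(V_tg,\phi)K_{m-t}(d\phi)\le\int r(V_t\one_{B_j},\phi)K_{m-t}(d\phi)+K_m[g\one_{\sX\setminus B_j}].
\]
The first term on the right vanishes as $t\to\infty$. Since $s$ is regular, $K_m[g]<\infty$ and, by the Borel--Cantelli lemma, $\langle g,\phi\rangle<\infty$ for $K_m$-a.e.\ $\phi$. So the second term vanishes as $j\to\infty$, by dominated convergence.

(b) A clan law has this property by the remarks before the lemma. Conversely, take a maximal family of disjoint sets in $\sT$ of finite positive measure. It is countable because $\hat K$ is $\sigma$-finite on $W$. As the values are integers, each member splits into finitely many atoms of $(\sT,\hat K)$. Call these atoms $H_i$ and put $n_i=\hat K(H_i)$. The restriction of $\hat K$ to $H_i$ is $n_i$ times the path measure of a unit. By maximality the remainder is purely infinite.

(c) The integrals are non-increasing in $t$ by Jensen's inequality, so we may take the limit along a regular lattice. For $k\ge2$, Lemma~\ref{lem:tail}(b) with $s=0$ gives $\int u_n^k\,d\hat K^\infty\to0$ and $\int u_n^k\,d\hat y^i\to y_0^i[f]^k$. The latter integrals are bounded by the summable numbers $y_0^i[f]$. So the limit equals $\sum_iy^i_0[f]^k$, and we expand the logarithms in \eqref{eq:A}. If instead $K_0[f]=\infty$, then $A_K[f]=\infty$ for every decomposition.

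(d) Work on a common regular lattice. Property \eqref{eq:SA} passes to sums by dominated convergence, since $r\le u$, and it passes to dominated laws by (a). A countable sum of purely infinite laws is purely infinite, so the decompositions \eqref{eq:dec} add up.

For $K''=K-K'$ we check the condition in (b). Let
\[
g_{m,j}(w)=\liminf_{n\to\infty}u(V_{m+n}\one_{B_j},w_{-n}),\qquad
J_j=\bigcup_{|m|\le j}\{g_{m,j}>1/j\}.
\]
The sets $J_j\in\sT$ increase, and $\hat K(J_j)<\infty$ by Fatou's lemma. Take $H\in\sT$ with $\hat K''(H)<\infty$. Under the finite measure $\one_H\hat K''$, the function $g_{m,j}$ is the conditional probability of $\{w_m(B_j)>0\}$ given $\sT$, so it is positive a.e.\ on that event. These events cover $W$. Hence
\[
\hat K''(H)=\lim_{j\to\infty}\bigl(\hat K(H\cap J_j)-\hat K'(H\cap J_j)\bigr)\in\Z_+.\qedhere
\]
\end{proof}

So $\KK$ is a cone under $+$ and $\odot$, and \eqref{eq:sas} defines its \sas\ random elements.

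\begin{remark}[Measurability]
An element of $\KK$ is an a.e.\ defined Borel function from $\R$ to the KLM measures. Embed the latter in $[0,1]$ and give $\KK$ the Borel $\sigma$-algebra of local convergence in measure. Lebesgue differentiation provides a jointly measurable version of these functions. Hence $K_s[f]=\int_0^1K_{s-t}[V_tf]\,dt$ and $\theta_sK$ are jointly measurable in $(s,K)$, and $A_K[f]$ is measurable by Lemma~\ref{lem:cone}(c). On the set where $\Z$ is regular, this $\sigma$-algebra is the one generated by $K_m[f]$, $m\in\Z$, $f\in\sU_c$.
\end{remark}

\subsection{The population generated by a clan law}

Let $K$ be a clan law for which $\Z$ is regular. Form a random collection $\Xi$ of paths from a Poisson process with intensity $\hat K^\infty$ and one independent path with law $\hat y^i$ for each term of \eqref{eq:dec}. Its mean measure is $\hat K$. The point process $\Phi_m^K=\sum_{w\in\Xi}w_m$ satisfies
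\begin{equation}\label{eq:pop}
G_{\Phi^K_m}[1-f]=\exp\{-A_{\theta_mK}[f]\}.
\end{equation}
The clan law can be read off the remote past of this population.

\begin{proposition}\label{prop:lln}
For regular $s$ and $f\in\sU_c$, we have $\langle V_{s+n}f,\Phi^K_{-n}\rangle\to K_s[f]$ in probability as $n\to\infty$.
\end{proposition}
\begin{proof}
The variable $\langle u_n,\Xi\rangle$ has mean $K_s[f]$ and variance $\int u_n^2\,d\hat K^\infty+\sum_i\Var_{\hat y^i}u_n$. Each term tends to zero by Lemma~\ref{lem:tail}(b), and the $i$th variance is at most $y^i_s[f]$, which is summable. So $\langle u_n,\Xi\rangle\to K_s[f]$ in $L^2$. By Lemma~\ref{lem:marks}(b) and \eqref{eq:SA},
\[
\E\min\bigl(\langle V_{s+n}f,\Phi^K_{-n}\rangle-\langle u_n,\Xi\rangle,\,1\bigr)
\le4\int r(V_{s+n}f,\phi)\,K_{-n}(d\phi)\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extreme}
Let $(\Phi_m)_{m\in\Z}$ be a branching chain in $\sN$ with a trivial tail at $-\infty$. There is a clan law $K$, regular on $\Z$, such that $\Phi_m\deq\Phi_m^K$ for all $m$.
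\end{proposition}
\begin{proof}
\textit{Genealogy.} Let each particle carry an independent uniform label and the label of its parent. The labelled generations form a Markov chain indexed by $\Z$, which exists by Kolmogorov's theorem. Let $\sG_n$ be generated by the labelled generations up to time $n$. If an event depends on finitely many of them, its conditional probability given $\sG_{-n}$ is, for large $n$, a function of $\Phi_{-n}$ alone. Its limit is therefore constant. So $\sG_{-\infty}=\bigcap_n\sG_n$ is independent of all such events, and is trivial.

Two particles belong to the same \emph{clan} if their ancestral lines meet. There are countably many clans, and the successive generations of each form a path in $W$. Let $\Xi$ now be the collection of these paths. Their restrictions to times up to $n$ are determined by $\sG_n$, and given $\sG_n$ they continue as independent branching chains.

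\textit{The mean measure of $\Xi$.} Let $N$ be the number of clans with $w_m(B_j)>0$, so $N\le\Phi_m(B_j)<\infty$. Given $\sG_{-n}$, with $-n\le m$, it is a sum of independent indicators. Hence, for every $l$,
\[
\E[2^{-N}\mid\sG_{-n}]\le\exp\{-\tfrac12\E[N\mid\sG_{-n}]\}\le\exp\{-\tfrac12\E[\min(N,l)\mid\sG_{-n}]\}.
\]
Letting $n\to\infty$ and then $l\to\infty$ gives $\E N\le-2\log\E2^{-N}<\infty$. Together with the Markov property of the clans, this shows that the mean measure of $\Xi$ is the path measure $\hat K$ of an entrance law regular on $\Z$.

For $s=m$, integer $t$ and $f=\one_{B_j}$, the integral in \eqref{eq:SA} is the mean number of clans whose members in $B_j$ at time $m$ have at least two ancestors at time $m-t$. This number is at most $N$ and is eventually zero. So \eqref{eq:SA} holds, by Lemma~\ref{lem:cone}(a). For $H\in\sT$ the count $\Xi(H)$ is $\sG_{-\infty}$-measurable, whence
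\begin{equation}\label{eq:count}
\Xi(H)=\hat K(H)\quad\text{a.s.}
\end{equation}
By Lemma~\ref{lem:cone}(b), $K$ is a clan law. Let $H_i$ and $n_i$ be as in the proof of that statement, and let $y^i$ be the unit carried by $H_i$.

\textit{The p.g.fl.} Fix $f\in\sU_c$, take $s=m$ in \eqref{eq:un}, and put $\chi(z)=(1-z)e^z$. Then
\begin{equation}\label{eq:prod}
\E\Bigl[\prod_{x\in\Phi_m}(1-f(x))\Bigm|\sG_{-n}\Bigr]=\prod_{w\in\Xi}(1-u_n(w))
=e^{-\langle u_n,\Xi\rangle}\prod_{w\in\Xi}\chi(u_n(w)).
\end{equation}
By reverse martingale convergence, the left side tends to $G_{\Phi_m}[1-f]$, and $\langle u_n,\Xi\rangle=\E[\sum_{w\in\Xi}u(f,w_m)\mid\sG_{-n}]$ tends to $K_m[f]$. On $[0,1]$ we have $0\le\chi\le1$ and $|\chi(a)-\chi(b)|\le2|a^2-b^2|$. So Lemma~\ref{lem:tail}(b) gives
\[
\E\Bigl|\prod_{w\in\Xi}\chi(u_n(w))-\prod_{w\in\Xi}\chi(\bar u(w))\Bigr|\le2\int|u_n^2-\bar u^2|\,d\hat K\to0.
\]
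Here $\bar u=\sum_iy^i_m[f]\one_{H_i}$, and $\Xi(H_i)=n_i$ by \eqref{eq:count}. The limit of \eqref{eq:prod} is therefore
\[
G_{\Phi_m}[1-f]=e^{-K_m[f]}\prod_i\chi(y_m^i[f])^{n_i}=e^{-K_m^\infty[f]}\prod_i(1-y^i_m[f])^{n_i},
\]
which agrees with \eqref{eq:pop}.
\end{proof}

\section{General branching stability for point processes}\label{sec:main}

In this section $\bullet$ is an arbitrary branching operation and $\alpha>0$.

\begin{theorem}\label{th:main}
A point process $\Phi$ is $\alpha$-stable with respect to $\bullet$ if and only if there is a \sas\ random element $\xi$ of $\KK$ such that
\begin{equation}\label{eq:main}
G_\Phi[1-f]=\E\exp\{-A_\xi[f]\},\qquad f\in\sU.
\end{equation}
The law of $\xi$ is unique. Each fixed time is a.s.\ regular for $\xi$, and for $m_k\in\Z$, $f_k\in\sU_c$ and $b_k\ge0$,
\begin{equation}\label{eq:inv}
\E\exp\Bigl\{-\sum_{k=1}^lb_k\,\xi_{m_k}[f_k]\Bigr\}
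=\lim_{n\to\infty}L_\Phi\Bigl[\sum_{k=1}^lb_kV_{m_k+n}f_k\Bigr]^{e^{\alpha n}}.
\end{equation}
\end{theorem}
\begin{proof}
\textit{Sufficiency:} Apply the functional $\E\exp\{-A_{(\cdot)}[f]\}$ to both sides of \eqref{eq:sas}. Additivity of $A$ and \eqref{eq:Aprop} give
$G_{t^{1/\alpha}\bullet\Phi}[1-f]\,G_{(1-t)^{1/\alpha}\bullet\Phi}[1-f]=G_\Phi[1-f]$.

\textit{Uniqueness:} If $\xi$ is \sas, the function $a\mapsto-\log\E\exp\{-A_{a^{1/\alpha}\odot\xi}[f]\}$ is additive on $(0,\infty)$, hence linear. So \eqref{eq:main} implies
\begin{equation}\label{eq:all}
\E\exp\{-A_{\theta_s\xi}[f]\}=G_\Phi[1-f]^{e^{-\alpha s}},\qquad s\in\R,\ f\in\sU.
\end{equation}
We show that \eqref{eq:all} alone determines the law of a random clan law $\xi$. By \eqref{eq:Aprop} it gives $\E\exp\{-\xi_s[\epsilon\one_{B_j}]\}\to1$ as $\epsilon\downarrow0$. So each fixed $s$ is a.s.\ regular, by \eqref{eq:locfin}. By \eqref{eq:pop} and \eqref{eq:all}, the mixed process $\Phi^\xi_{-n}$ has Laplace functional $L_\Phi^{e^{\alpha n}}$. Proposition~\ref{prop:lln}, applied conditionally on $\xi$, now gives \eqref{eq:inv}, which determines the law of $\xi$.

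\textit{Necessity:} Let $Q$ be as in Lemma~\ref{lem:eigen}. By \eqref{eq:eigen} and Kolmogorov's theorem there is a branching chain $(\Phi_m)_{m\in\Z}$ with $G_{\Phi_m}[1-f]=\exp\{-e^{-\alpha m}Q[f]\}$. Condition it on its tail at $-\infty$. By (F4) and Proposition~\ref{prop:extreme}, the conditional law of $\Phi_m$ is that of $\Phi_m^\xi$, for a random clan law $\xi$ regular on $\Z$. Proposition~\ref{prop:lln} expresses $e^{-\xi_m[f]}$ as a limit of conditional Laplace functionals, so $\xi$ is measurable.

Taking expectations in \eqref{eq:pop} gives \eqref{eq:all} for integer $s$. By \eqref{eq:eigen} and \eqref{eq:Aprop} it then holds for all $s$. As above, each $s$ is a.s.\ regular, so $\xi\in\KK$ a.s.\ by Fubini's theorem. The case $s=0$ is \eqref{eq:main}. Finally, $t^{1/\alpha}\odot\xi'+(1-t)^{1/\alpha}\odot\xi''$ also satisfies \eqref{eq:all}, so it has the law of $\xi$.
\end{proof}

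Units are absent when the influence of a single particle dies out uniformly:
\begin{equation}\label{eq:D}\tag{D}
\lim_{t\to\infty}\sup_{x\in\sX}\P\{\Psi_t^x(B_j)>0\}=0\quad\text{for all }j.
\end{equation}
This holds, for instance, if $\sup_x\E\Psi^x_t(\sX)<1$ for some $t$.

\begin{corollary}\label{cor:D}
Under \eqref{eq:D}, every entrance law with \eqref{eq:SA} is a purely infinite clan law. The $\alpha$-stable processes are then exactly the Cox cluster processes with $G_\Phi[1-f]=\E e^{-\xi_0[f]}$, where $\xi$ is \sas\ in $\KK$.
\end{corollary}
\begin{proof}
Suppose $K'\le K$ has finite mass; it inherits \eqref{eq:SA}. Take $s=m$ and $f=\one_{B_j}$ in \eqref{eq:un}. Lemma~\ref{lem:marks}(c), \eqref{eq:SA} and \eqref{eq:D} show that $u_n\to0$ in $\hat K'$-measure. So $K'_m[\one_{B_j}]=\int u_n\,d\hat K'=0$ for all $m$ and $j$, and $K'=0$.
\end{proof}

To list all possible $\xi$, define
\[
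I_j^\alpha(K)=\int_\R\min\bigl(1,K_s[\one_{B_j}]\bigr)\,\alpha e^{\alpha s}\,ds,\qquad
\KK_\alpha=\{K\in\KK\setminus\{0\}:\ I_j^\alpha(K)<\infty\text{ for all }j\}.
\]
Fix a measurable function $\|\cdot\|:\KK_\alpha\to(0,\infty)$ with $\|t\odot K\|=t\|K\|$; the first non-zero term of the sequence $I_j^\alpha(K)^{1/\alpha}$ is one choice. Let $\Sph_\alpha=\{K\in\KK_\alpha:\|K\|=1\}$. The map $(s,K)\mapsto\theta_sK$ is a bimeasurable bijection from $\R\times\Sph_\alpha$ to $\KK_\alpha$.

\begin{theorem}\label{th:spec}
A functional $G$ is the p.g.fl.\ of an $\alpha$-stable point process if and only if
\begin{equation}\label{eq:spec}
-\log G[1-f]=\kappa_0[f]+\int_{\Sph_\alpha}\int_\R\bigl(1-e^{-A_{\theta_sK}[f]}\bigr)\,\alpha e^{\alpha s}\,ds\,\sigma(dK),\qquad f\in\sU,
\end{equation}
where $\kappa\in\KK$ is purely infinite with $\kappa_s=e^{-\alpha s}\kappa_0$ for all $s$, and $\sigma$ is a measure on $\Sph_\alpha$ with $\int I_j^\alpha\,d\sigma<\infty$ for all $j$. The pair $(\kappa,\sigma)$ is unique.
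\end{theorem}
\begin{proof}
We view $(\xi_m)_{m\in\Z}$ as a random measure on $\Z\times\sN_*$, finite on the sets $C_j=\{(m,\phi):|m|\le j,\ \phi(B_j)>0\}$.

\textit{Sufficiency:} Let $\Lambda$ be the image of $\alpha e^{\alpha s}ds\,\sigma(dK)$ under $(s,K)\mapsto\theta_sK$. It is $\sigma$-finite, and
\begin{equation}\label{eq:hom}
\theta_t\kappa=e^{-\alpha t}\kappa,\qquad\Lambda\circ\theta_t^{-1}=e^{-\alpha t}\Lambda,\qquad t\in\R.
\end{equation}
For a Poisson process $\{K^{(k)}\}$ with intensity $\Lambda$, put
\begin{equation}\label{eq:lepage}
\xi=\kappa+\sum_kK^{(k)}.
\end{equation}
A fixed $s$ is regular for $\Lambda$-a.e.\ $K$, and $\int\min(1,K_s[\one_{B_j}])\Lambda(dK)=e^{-\alpha s}\int I_j^\alpha\,d\sigma<\infty$. So $s$ is a.s.\ regular for $\xi$. By Fubini's theorem and Lemma~\ref{lem:cone}(d), $\xi\in\KK$ a.s., and $\xi$ is \sas\ by \eqref{eq:hom}. Additivity of $A$ shows that $\Phi_0^\xi$ has the p.g.fl.\ \eqref{eq:spec}, and it is stable by Theorem~\ref{th:main}.

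\textit{Uniqueness:} By Theorem~\ref{th:main}, $G$ determines the law of \eqref{eq:lepage}. By (F2) this determines $\kappa$ and $\Lambda$, hence $\sigma$.

\textit{Necessity:} The element $\xi$ of Theorem~\ref{th:main} is \sas, so $(\xi_m)_{m\in\Z}$ is infinitely divisible. By (F2) it has a representation \eqref{eq:lepage} in terms of measures on $\Z\times\sN_*$. We first check that the terms belong to $\KK$.

The element $\xi$ was constructed on a standard Borel space, so its range is analytic and contains a Borel set $\Omega_0\subset\KK$ of full probability. Mecke's formula gives
\[
\int\P\{\xi+K\notin\Omega_0\}\,\Lambda(dK)=\E\sum_k\one\{\xi\notin\Omega_0\}=0.
\]
Thus $\Lambda$-a.e.\ $K$ is a non-negative difference of two elements of $\KK$, and lies in $\KK$ by Lemma~\ref{lem:cone}(d). By the same lemma, $\sum_kK^{(k)}\le\xi$ lies in $\KK$, and so does $\kappa$.

By stability, the Laplace functional of $\theta_t\xi$ is that of $\xi$ raised to the power $e^{-\alpha t}$. Uniqueness in (F2) then gives \eqref{eq:hom}. In particular every positive multiple of $\kappa$ is a clan law, so $\kappa$ is purely infinite by Lemma~\ref{lem:cone}(b).

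Put $c_j=\int\min(1,K_0[\one_{B_j}])\Lambda(dK)<\infty$ and $\beta=\alpha/2$. By \eqref{eq:hom},
\[
\int\!\!\int_0^\infty\min(1,K_s[\one_{B_j}])\,e^{\beta s}\,ds\,\Lambda(dK)=c_j\int_0^\infty e^{(\beta-\alpha)s}ds<\infty,
\]
so $\Lambda$ is carried by $\KK_\beta$. In the coordinates $\R\times\Sph_\beta$, the $\sigma$-finite measure $e^{-\alpha s}\Lambda$ is invariant under translations of $s$. Hence $\Lambda=\alpha e^{\alpha s}ds\,\sigma'(dK)$ for some measure $\sigma'$, and $\int I_j^\alpha\,d\sigma'=c_j<\infty$. So $\Lambda$ is in fact carried by $\KK_\alpha$. Repeating the factorisation on $\R\times\Sph_\alpha$ gives $\sigma$, with $\int I^\alpha_j\,d\sigma=c_j$. Now \eqref{eq:main} and \eqref{eq:lepage} give \eqref{eq:spec}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:eigen}, the right side of \eqref{eq:spec} runs over all KLM measures solving \eqref{eq:eigen}. Those with $Q[1]=1$ are the quasi-stationary distributions of the particle system with extinction rate $\alpha$, so these are classified as well.
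\end{remark}

\section{Cox characterisation}\label{sec:cox}

A \emph{companion} of $\bullet$ is an operation $\odot_V$ on random measures, possibly stochastic, such that
\[
L_{e^{-t}\odot_V\zeta}[f]=L_\zeta[V_tf],\qquad f\in\sU,\ t\ge0.
\]
Equivalently, $t\bullet\Pi_\zeta\deq\Pi_{t\odot_V\zeta}$. As with $\bullet$, the outcome need not be locally finite. This is the correspondence used in \cite[Sec.~4.4--4.5]{ZZ}. The conjecture stated there is that the $\alpha$-stable point processes are the Cox processes $\Pi_\zeta$ with $\zeta$ strictly $\alpha$-stable for $\odot_V$. When a companion exists, the next theorem shows that this holds if and only if $\KK_\alpha$ contains no unit.

\begin{theorem}\label{th:cox}
(a) Suppose that $\bullet$ has a companion and that $\KK_\alpha$ contains no unit, as is the case under \eqref{eq:D}. Then $\Phi$ is $\alpha$-stable if and only if $\Phi\deq\Pi_\zeta$ with $\zeta$ strictly $\alpha$-stable for $\odot_V$.

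(b) If $\KK_\alpha$ contains a unit, then some $\alpha$-stable point process is not a Cox process.
\end{theorem}
\begin{proof}
(a) By (F3), $\Pi_\zeta$ is stable for $\bullet$ exactly when $\zeta$ is stable for $\odot_V$. It remains to show that a stable $\Phi$ is a Cox process. A unit in the decomposition of an element of $\KK_\alpha$ would itself lie in $\KK_\alpha$. So all terms of \eqref{eq:lepage} are purely infinite, and $A_\xi=\xi_0[\cdot]$. Let $\zeta_n=e^{-n}\odot_V\Phi^\xi_{-n}$. Then
\[
L_{\zeta_n}[f]=\E\exp\{-\langle V_nf,\Phi^\xi_{-n}\rangle\}\ge G_{\Phi^\xi_{-n}}[1-V_nf]=G_\Phi[1-f],
\]
so $\zeta_n$ is a.s.\ locally finite. By Proposition~\ref{prop:lln}, $L_{\zeta_n}[f]\to\E e^{-\xi_0[f]}=G_\Phi[1-f]$ for $f\in\sU_c$. Thus $\Pi_{\zeta_n}$ converges weakly to $\Phi$, and (F3) applies.

(b) Let $y\in\KK_\alpha$ be a unit. Theorem~\ref{th:spec}, with $\sigma$ concentrated on the orbit of $2y$, gives a stable $\Phi$ with
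\[
-\log G_\Phi[1-f]=\int_\R\bigl(2y_s[f]-y_s[f]^2\bigr)\,\alpha e^{\alpha s}\,ds.
\]
Take $f=\one_{B_j}$ with $I_j^\alpha(y)>0$, and let $t_k=\alpha^{-1}\log k$ and $z\in[0,1]$. By Lemma~\ref{lem:marks}(a) and \eqref{eq:SA}, $y_{s-t_k}[zV_{t_k}f]\to z\,y_s[f]$ for a.e.\ $s$, and these numbers are at most $y_s[f]$. A shift of $s$ and dominated convergence give
\[
G_\Phi[1-zV_{t_k}f]^k\to e^{-b_1z+b_2z^2},\qquad b_1<\infty,\quad b_2=\int_\R y_s[f]^2\alpha e^{\alpha s}ds>0.
\]
If $\Phi$ were a Cox process, the left side would be the Laplace transform, in $z$, of a non-negative random variable. By Helly's theorem the right side would equal $\E e^{-zZ}$ on $(0,1]$, for some $Z$ with values in $[0,\infty]$. By analyticity the equality would hold for all $z>0$. This is impossible, since the right side is unbounded.
\end{proof}

Part (a) contains the Cox characterisation for diffusion with thinning in \cite[Sec.~4.4]{ZZ}, and gives the converse of the implication proved for random variables in \cite[Sec.~4.5]{ZZ}. Neither of its hypotheses can be dropped. Both operations below are subcritical and continuous in the sense of \cite{ZZ}, so each disproves the conjecture.

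\begin{example}[A companion exists]
On $\sX=\R$ let particles move to the right at unit speed and die at rate $e^x$ when at $x$. Then $V_tf(x)=\exp(e^x-e^{x+t})f(x+t)$ is linear, and its adjoint is a deterministic companion. The formula $y_s[f]=\exp(-e^s)f(s)$ defines a unit, which describes one particle arriving from $-\infty$. Since $y_s[\one_B]=0$ for $s\notin B$, it lies in every $\KK_\alpha$. So for every $\alpha>0$ there is an $\alpha$-stable process which is not a Cox process.
\end{example}

\begin{example}[Condition \eqref{eq:D} holds]
Let $\sX$ be one point. Each particle dies at rate $3/2$ and is replaced by three at rate $1/4$, so its mean progeny at time $t$ is $e^{-t}$. The function $v=V_tz$ solves $\partial_tv=-v(1+v)(4-v)/4$. By \cite{HSV82}, or by \eqref{eq:zz}, the non-zero stable variables $X$ have $\E(1-z)^X=\exp\{-c\,a(z)^\alpha\}$ with $c>0$ and $0<\alpha\le1$, where
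\[
\frac{a'(z)}{a(z)}=\frac4{z(1+z)(4-z)},\qquad a(z)=z\,(1+z)^{-4/5}(4-z)^{-1/5}.
\]
If this were a Laplace transform $\E e^{-zZ}$ on $[0,1]$, it would be one on $(0,4)$ by analyticity. But it tends to $0$ as $z\uparrow4$, while $\E e^{-4Z}>0$. So \emph{no} non-zero stable variable is a Cox variable. By Theorem~\ref{th:cox}(a), this operation has no companion.
\end{example}

\section{Stability with respect to particular operations}\label{sec:explicit}

\subsection{Local branching}

Let $Y_t$ be a Markov branching process with $Y_0=1$, $\E Y_t=e^{-t}$ and generating functions $F_t$. Local branching has $V_tf=v_t\circ f$, where $v_t(z)=1-F_t(1-z)$, and it satisfies \eqref{eq:D}. Recall that $a(z)=A(1-z)=\lim_tv_t(z)/v_t(1)$ satisfies $a\circ v_t=e^{-t}a$ and varies regularly at $0$ with index one, see \cite{AN72,HSV82}.

If $f=\sum_iz_i\one_{C_i}$ with finitely many disjoint relatively compact sets $C_i$, then $V_tf=\sum_i(v_t(z_i)/v_t(1))V_t\one_{C_i}$. Proposition~\ref{prop:lln} gives $K_s[f]=\sum_ia(z_i)K_s[\one_{C_i}]$ at regular times. Hence every clan law has the form
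\[
K_s[f]=e^{-s}\langle A(1-f),\mu\rangle
\]
for a Radon measure $\mu$. Conversely, this formula defines an entrance law, and \eqref{eq:SA} follows from Lemma~\ref{lem:marks}(a) and $a(z/2)/a(z)\to1/2$. So $\KK$ is the cone of Radon measures with the usual multiplication, and Theorem~\ref{th:main} reduces to \eqref{eq:zz}.

\subsection{Reduction to the mean semigroup}

Let $M_tf(x)=\E\langle f,\Psi_t^x\rangle$, and define $\mu M_t$ by $\langle f,\mu M_t\rangle=\langle M_tf,\mu\rangle$. We always have $V_tf\le M_tf$. Consider the reverse bound
\begin{equation}\label{eq:L}\tag{L}
V_tf\ge c\,M_tf\quad\text{for all }t\ge0,\ f\in\sU,\text{ with a constant }c>0.
\end{equation}
Suppose, for example, that particles branch like $Y_t$ and move, independently of the branching, according to any Markov semigroup $P_t$. Then $M_t=e^{-t}P_t$, and looking at a single survivor gives $V_tf\ge\P\{Y_t>0\}P_tf$. If $\E Y_1\log^+Y_1<\infty$, then $\inf_te^t\P\{Y_t>0\}>0$, see \cite[Sec.~I.11]{AN72}. So \eqref{eq:D} and \eqref{eq:L} both hold.

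A \emph{linear entrance law} is a family of measures $(\mu_s)_{s\in\R}$ on $\sX$, Radon for a.e.\ $s$, with $\mu_sM_t=\mu_{s+t}$. Write $e^{-t}\odot_M\mu=\mu M_t$; this operation is deterministic. The following substitute for the conjecture needs no companion.

\begin{theorem}\label{th:lin}
Assume \eqref{eq:D} and \eqref{eq:L}.

(a) The intensity measures $\mu_s=\int\phi\,K_s(d\phi)$ define a bijection from $\KK$ onto the linear entrance laws. Its inverse is given by
\begin{equation}\label{eq:lin}
K_s[f]=\lim_{t\to\infty}\langle V_tf,\mu_{s-t}\rangle,\qquad\text{and}\qquad c\langle f,\mu_s\rangle\le K_s[f]\le\langle f,\mu_s\rangle.
\end{equation}

(b) The formula
\[
G_\Phi[1-f]=\lim_{n\to\infty}L_\zeta[V_nf]^{e^{\alpha n}},\qquad f\in\sU_c,
\]
is a bijection between the laws of random measures $\zeta$ strictly $\alpha$-stable for $\odot_M$ and the laws of $\alpha$-stable point processes $\Phi$.
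\end{theorem}
\begin{proof}
(a) Let $K\in\KK$, let $s$ be regular, and let $f\in\sU$ vanish outside a compact set $B$. Since $V_t(\epsilon f)\le\epsilon M_tf\le\epsilon c^{-1}V_tf$, Proposition~\ref{prop:lln} gives $K_s[\epsilon f]\le\epsilon c^{-1}K_s[f]$. Dividing by $\epsilon\downarrow0$ yields $\langle f,\mu_s\rangle\le c^{-1}K_s[f]<\infty$. So $\mu$ is a linear entrance law.

Let $N_t$ be the number of ancestors at time $s-t$ of the points marked at time $s$. The difference $\langle V_tf,\mu_{s-t}\rangle-K_s[f]$ is the integral of $(N_t-1)_+$. As $N_t$ is at most the number of points in $B$ at time $s$, for every $l$ this difference is at most
\[
l\int r(V_tf,\phi)\,K_{s-t}(d\phi)+\int\phi(B)\one\{\phi(B)>l\}\,K_s(d\phi).
\]
Letting $t\to\infty$ and then $l\to\infty$ proves the limit in \eqref{eq:lin} for these $s$ and $f$. So the map is injective.

Now let $\mu$ be any linear entrance law. Since $V_t\le M_t$, the quantity $\langle V_tf,\mu_{s-t}\rangle$ is non-increasing in $t$ for every $f\in\sU$. Define $K_s[f]$ as its limit. The bounds in \eqref{eq:lin} and the identity $K_s[V_tf]=K_{s+t}[f]$ are then immediate.

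Suppose $\mu_s$ is Radon. The infinitely divisible processes $e^{-t}\bullet\Pi_{\mu_{s-t}}$ all have intensity $\mu_s$, so they are tight, and their p.g.fl.'s at $1-f$ tend to $e^{-K_s[f]}$. By (F1), $K_s[f]=Q[f]$ for continuous $f\in\sU_c$, where $Q$ is a KLM measure with intensity at most $\mu_s$. Both sides are $1$-Lipschitz in $L^1(\mu_s)$, so they agree for all $\mu_s$-integrable $f\in\sU$. For other $f$, both are infinite by the lower bound and monotonicity. Thus $K$ is an entrance law, regular at almost every time. By Lemma~\ref{lem:marks}(a), for $f\in\sU_c$,
\[
\tfrac14\int r(V_tf,\phi)K_{s-t}(d\phi)\le K_{s-t}[\tfrac12V_tf]-\tfrac12K_s[f]\le\tfrac12\bigl(\langle V_tf,\mu_{s-t}\rangle-K_s[f]\bigr)\to0.
\]
So $K\in\KK$ by Corollary~\ref{cor:D}. Its intensity $\mu'$ satisfies $\mu'\le\mu$ and, by the first part, gives the same limit in \eqref{eq:lin}. The linear entrance law $\mu-\mu'$ therefore gives the limit zero, and it vanishes by the lower bound.

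(b) The bijection in (a) respects sums and shifts. So the element $\xi$ of Theorem~\ref{th:main} corresponds to a \sas\ random linear entrance law $\mu$. Then $\zeta=\mu_0$ is stable for $\odot_M$, and $L_{\mu_s}=L_\zeta^{e^{-\alpha s}}$ by the additivity argument used for \eqref{eq:all}. The stated formula follows from Corollary~\ref{cor:D} and \eqref{eq:lin}.

Conversely, let $\zeta$ be stable for $\odot_M$. As in Lemma~\ref{lem:eigen}, it is infinitely divisible and $L_\zeta[M_tf]=L_\zeta[f]^{e^{-\alpha t}}$. Kolmogorov's theorem on $\Z$ gives a random linear entrance law with $L_{\mu_s}=L_\zeta^{e^{-\alpha s}}$. Since $\mu_{-n}$ determines all later values, these marginals determine its law. Hence it is \sas, and it is the only \sas\ linear entrance law, in distribution, with $\mu_0\deq\zeta$.
\end{proof}

\subsection{Branching Brownian motion}

Let the particles perform standard Brownian motions in $\R^d$ and branch like $Y_t$, with $\E Y_t=e^{-t}$ and $\E Y_1\log^+Y_1<\infty$. For $p\in\R^d$ put
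\[
\lambda(p)=1-\frac{|p|^2}2,\qquad A_p[f]=\lim_{t\to\infty}e^{\lambda(p)t}\int_{\R^d}V_tf(x)\,e^{p\cdot x}\,dx.
\]
This is the monotone limit \eqref{eq:lin} for $\mu_s(dx)=e^{p\cdot x-\lambda(p)s}dx$.

\begin{corollary}\label{cor:bbm}
Non-zero $\alpha$-stable point processes exist if and only if $\alpha\le1$. They are exactly the processes with
\begin{multline*}
-\log G_\Phi[1-f]=\int A_p[f]\,\nu_0(dp)\\
+\int\!\!\int_0^\infty\Bigl(1-\exp\Bigl\{-\int t^{\lambda(p)}A_p[f]\,\nu(dp)\Bigr\}\Bigr)\frac{\alpha\,dt}{t^{1+\alpha}}\,\sigma(d\nu),\qquad f\in\sU_c.
\end{multline*}
Here $\nu_0$ is a finite measure on the sphere $\{|p|^2=2(1-\alpha)\}$, and $\sigma$ is a measure on the probability measures on the open ball $\{|p|^2<2(1-\alpha)\}$, such that
\[
\int\!\!\int\frac{\nu(dp)}{\lambda(p)-\alpha}\,\sigma(d\nu)<\infty.
\]
The pair $(\nu_0,\sigma)\neq(0,0)$ is otherwise arbitrary, and is determined by $\Phi$.
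\end{corollary}
\begin{proof}
For a linear entrance law, the densities of $e^s\mu_s$ form a non-negative solution of $\partial_sq=\frac12\Delta q$. By Widder's theorem (\cite{Wid63}, see also \cite{LZ19}), every non-negative solution on $\R^d\times(-\infty,0)$ equals $\int e^{p\cdot x+|p|^2s/2}\nu(dp)$ for a measure $\nu$. This measure is unique by the uniqueness of Laplace transforms. Theorem~\ref{th:lin} and dominated convergence give
\[
K_s[f]=\int e^{-\lambda(p)s}A_p[f]\,\nu(dp).
\]
So $t\odot K$ corresponds to $t^{\lambda(p)}\nu(dp)$, and $K_s=e^{-\alpha s}K_0$ for all $s$ exactly when $\nu$ is carried by $\{\lambda=\alpha\}$.

Take the $B_j$ to be balls. If $\nu$ charges $\{\lambda\le\alpha\}$, then $e^{\alpha s}K_s[\one_{B_j}]$ is bounded below for $s\ge0$, so $K\notin\KK_\alpha$. Otherwise $\nu$ is a finite measure on $\{\lambda>\alpha\}$, and if $\nu\ne0$ its orbit contains exactly one probability measure. We use these probability measures to define $\Sph_\alpha$. On $\{\lambda>\alpha\}$ the function $A_p[\one_{B_j}]$ is bounded above and away from zero, by \eqref{eq:lin}. So for a probability measure $\nu$, $I_j^\alpha(K)$ is comparable, uniformly in $\nu$, with
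\[
\int_\R\min\Bigl(1,\int e^{-\lambda(p)s}\nu(dp)\Bigr)\alpha e^{\alpha s}ds=1+\alpha\int\frac{\nu(dp)}{\lambda(p)-\alpha}.
\]
The last integral is at least one. The result now follows from Theorem~\ref{th:spec}, with $t=e^{-s}$.
\end{proof}

\begin{remark}
For Brownian motion with thinning, $A_p[f]=\int f(x)e^{p\cdot x}dx$. In particular, the Poisson process with intensity $e^{p\cdot x}dx$, $|p|^2<2$, is $\lambda(p)$-stable, so an exponent below one is compatible with locally finite intensity. Every non-zero stable process has infinitely many points. This differs from the spectral formula, based on finite measures, at the end of Section~4.4 of the arXiv version of \cite{ZZ}. That formula admits $Q[f]=f(0)^\alpha$, which violates \eqref{eq:eigen}, and Corollary~\ref{cor:bbm} should replace it.
\end{remark}

\section{Discussion}

Theorems~\ref{th:main} and~\ref{th:spec} classify the stable point processes of any branching operation in terms of its clan laws, and Theorem~\ref{th:cox} with the two examples settles the Cox conjecture. For a given operation one still has to compute the clan laws. By Proposition~\ref{prop:yaglom} this is a question about Yaglom limits of a single particle, and under \eqref{eq:D} and \eqref{eq:L} it is the classical problem of finding the entrance laws of a linear semigroup. We have not carried out this computation for branching Brownian motion without the $L\log L$ condition, although the general theorems apply to it.

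\end{document}
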